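\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ao}{\mathring A}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Compactness of CMC hypersurfaces with finite index in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete constant mean curvature hypersurface with finite index in $\HH^4$ is compact if $H^2\geq 1+\frac1{1049}$, whatever its topology. The best previous constant was $1+\frac1{250}$. The same argument gives $1+\frac1{159}$ in $\HH^5$, where the optimal constant is at least $1+\frac1{288}$, and $1+\frac1{47}$ in $\HH^6$. For the remaining values $H>1$ in $\HH^4$, we show that a noncompact hypersurface with finite index is a closed $3$-manifold minus a Cantor set. Thus Hong's compactness theorem holds as soon as one end is isolated.

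The proofs rely on a divergence inequality for harmonic functions and on weighted $\mu$-bubbles.
\end{abstract}

\maketitle

\section{Introduction}

The stable Bernstein problem asks whether a complete two-sided stable minimal hypersurface in Euclidean space is flat. In $\mathbb R^4$, $\mathbb R^5$ and $\mathbb R^6$ it was solved by O. Chodosh and C. Li \cite{CL}, by O. Chodosh, C. Li, P. Minter and D. Stryker \cite{CLMS}, and by L. Mazet \cite{Ma}. For constant mean curvature (CMC) hypersurfaces, M. do Carmo asked whether nonzero mean curvature and finite index force compactness. In hyperbolic space the role of the value $H=0$ is played by $H=1$, the mean curvature of horospheres.

Let $M^n\to\HH^{n+1}$ be a connected CMC immersion with averaged mean curvature $H\geq1$ and trace-free second fundamental form $\Ao$. Its index is the index of the quadratic form
\[
\int_M|\nabla\psi|^2-\bigl(|\Ao|^2+n(H^2-1)\bigr)\psi^2,\qquad \psi\in C_c^\infty(M),
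\]
and $M$ is stable if the index is zero. The constraint $\int_M\psi=0$ changes the index by at most one, so it does not affect the results below.

A. da Silveira \cite{dS} proved that complete CMC surfaces in $\HH^3$ with $H>1$ and finite index are compact. H. Hong \cite{Ho} obtained the same conclusion in $\HH^4$ when $M$ has finitely many ends and its first cohomology with compact support has finite dimension. He asked whether these topological assumptions are needed. F. Gaia, R. Mazzeo and I. Miranda \cite{GMM} then constructed stable examples with infinitely many ends in $\HH^{n+1}$, $n\ge3$, for every $H$ close to $1$. So the assumptions can be dropped only above some value $H_*>1$, and they asked for that value. Upper bounds are due to X. Cheng \cite{Ch}, Q. Deng \cite{De}, I. Miranda \cite{Mi} and Z. Wang \cite{Wa}. Our main result lowers them.

\begin{theorem}\label{main}
Let $M^n\to\HH^{n+1}$ be a complete CMC immersion with finite index. Suppose that
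\[
n=3,\ H^2\geq\frac{1050}{1049},\qquad\text{or}\qquad n=4,\ H^2\geq\frac{160}{159},\qquad\text{or}\qquad n=5,\ H^2\geq\frac{48}{47}.
\]
Then $M$ is compact.
\end{theorem}

No assumption is made on the topology or the volume growth. The thresholds for $H^2-1$ compare as follows.
\[
\begin{array}{l|ccc}
 &\HH^4&\HH^5&\HH^6\\ \hline
\text{Deng \cite{De}; Miranda \cite{Mi} in }\HH^6&1/63&27/148&24/25\\
\text{Wang \cite{Wa}}&1/250&7/200&4/25\\
\text{Theorem \ref{main}}&1/1049&1/159&1/47
\end{array}
\]
In $\HH^5$ there is a noncompact stable example with $H^2-1=1/288$, so our threshold there is within a factor $2$ of the optimal one. We do not determine the optimal constant in any of the three dimensions (see Section \ref{last}).

In $\HH^4$ we also describe what can happen below the threshold.

\begin{theorem}\label{top}
Let $M^3\to\HH^4$ be a complete noncompact CMC immersion with $H\geq1$ and finite index. Then the immersion is proper, $\pi_1(M)$ is finitely generated, and $M$ is homeomorphic to $\overline M\setminus\mathcal C$, where $\overline M$ is a closed $3$-manifold and $\mathcal C$ is a compact totally disconnected subset, homeomorphic to the space of ends. If $H>1$, then $\mathcal C$ is a Cantor set.
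\end{theorem}

Together, the two theorems give the following form of Hong's theorem.

\begin{corollary}\label{cor}
A complete CMC hypersurface in $\HH^4$ with $H>1$ and finite index is compact, unless both $H^2<\frac{1050}{1049}$ and its ends form a Cantor set. In particular, it is compact if it has at most countably many ends.
\end{corollary}

Thus the assumption on cohomology in \cite{Ho} is never needed, and the assumption on the ends is needed only for $1<H<1.00048$. By \cite{GMM} the exceptional case does occur.

We now outline the proofs.
\begin{itemize}
\item For Theorem \ref{main} we take a harmonic function $G$ decaying at infinity, and combine stability with the Bochner formula and $\Div\Ao=0$ on long intervals of $\log G$. This scheme is that of Wang \cite{Wa}, who uses a combination of eight identities with constant coefficients. Our coefficients are instead nonhomogeneous functions of $|\nabla\log G|$, and our test function is $G^{1/2}(1+d|\nabla\log G|^2)^{1/4}$ for a constant $d$. Where $|\nabla\log G|$ is small, it detects the bottom of the spectrum. Where $|\nabla\log G|$ is large, it cancels the worst part of the Ricci curvature.
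\item For Theorem \ref{top} we use Gromov's $\mu$-bubbles \cite{Gr,CLb} with weight $u(\cosh r)^{-c}$, where $u$ is a positive Jacobi function and $r$ is the ambient distance to a point. The weight with $c=1$, and the idea of estimating its second variation in two ways, are due to H. Hong and Y. Zhang \cite[Section 3]{HZ}. They used them to show that closed surfaces separate a stable hypersurface with $H=1$. Taking $c=9/8$ leaves room for a prescribed mean curvature term. This term keeps the bubble away from the unstable part of $M$, in the spirit of the shielding argument of M. Lesourd, R. Unger and S.-T. Yau \cite{LUY}.
\end{itemize}

\section{Preliminary}

Throughout, $M^n\to\HH^{n+1}$ is complete and noncompact, with $3\leq n\leq5$, $H\geq1$ and finite index. We write $g$ for the induced metric, $\bar\nu$ for the unit normal, $A=\bar\nabla\bar\nu=Hg+\Ao$, and $\eps=H^2-1$. The Gauss and Codazzi equations give
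\begin{equation}\label{gauss}
\Ric=(n-1)\eps g+(n-2)H\Ao-\Ao^2,\qquad \Div\Ao=0 .
\end{equation}

By D. Fischer-Colbrie \cite{FC}, there are a nonempty compact set $K$ and a smooth function $u>0$ on $M$ such that $M\setminus K$ is stable and
\begin{equation}\label{jac}
\Delta u+(|\Ao|^2+n\eps)u=0\quad\text{on }M\setminus K.
\end{equation}
By a blow-up argument and the stable Bernstein theorems \cite{CL,CLMS,Ma}, we have $\sup_M|A|<\infty$; see \cite[Section 2]{Wa}, or \cite[Lemma 3.6]{Ho} for $n=3$. Hence $M$ is locally a graph of uniform size, with uniform bounds on all derivatives. In particular its curvature is bounded, its injectivity radius is positive, and unit balls have volume bounded below. The Harnack inequality and interior elliptic estimates hold with uniform constants, so $|\nabla\log u|$ is bounded.

The next lemma is standard; compare \cite[Section 3]{Wa}.

\begin{lemma}\label{green}
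Let $H>1$. Outside a compact set containing $K$ there is a positive harmonic function $G$ that tends to zero at infinity. The function $\varphi=-\log G$ has bounded gradient and Hessian on $\{\varphi\geq t_0\}$ for some $t_0>0$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{flux}
\int_M\chi(\varphi)\,|\nabla\varphi|^2G=c_0\int_{\mathbb R}\chi
\end{equation}
for every bounded measurable $\chi$ with compact support in $[t_0,\infty)$.
\end{lemma}

\begin{proof}
Let $D_0\subset D_1\subset\cdots$ be an exhaustion by smooth compact domains with $K\subset\operatorname{int}D_0$. Let $G_i$ be harmonic on $D_i\setminus D_0$, equal to $1$ on $D_0$ and to $0$ outside $D_i$. The $G_i$ increase to a function $0<G\le1$, and their Dirichlet energies decrease. Multiply $G_i$ by a fixed cutoff that vanishes near $K$ and equals $1$ outside $D_0$. Stability then bounds $n\eps\int G_i^2$ uniformly, so $G\in L^2$.

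By the Harnack inequality and the lower volume bound, $G\to0$ at infinity. Interior estimates give $|\nabla G|+|\nabla^2G|\leq CG$ outside a compact set. For regular values $t\in(0,1)$, the flux $c_0=\int_{\{G=t\}}|\nabla G|$ is positive and independent of $t$. The coarea formula gives \eqref{flux}.
\end{proof}

For Theorem \ref{top} we need two more facts. Let $r$ be the distance in $\HH^4$ to a fixed point, and put
\[
h=\cosh r,\qquad \ell=\log h,\qquad t=\bar\nu(\ell),\qquad \tau=H-t.
\]

\begin{lemma}\label{ell}
For $n=3$ we have $|\nabla\ell|\leq1$ on $M$, and
\begin{align}
\nabla^2\ell&=\tfrac12\bigl(|\nabla\ell|^2+\tau^2+h^{-2}-\eps\bigr)g-d\ell\otimes d\ell-t\Ao,\label{hess}\\
\Delta\ell&=\tfrac12|\nabla\ell|^2+\tfrac32(\tau^2+h^{-2}-\eps).\label{lap}
\end{align}
\end{lemma}

\begin{proof}
From $\bar\nabla^2h=h\bar g$ and $|\bar\nabla h|^2=h^2-1$ we get
\[
\nabla^2\ell=(1-Ht)g-t\Ao-d\ell\otimes d\ell,\qquad |\nabla\ell|^2=1-t^2-h^{-2}.
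\]
The second identity gives $2(1-Ht)=|\nabla\ell|^2+\tau^2+h^{-2}-\eps$.
\end{proof}

\begin{theorem}[P. Castillon \cite{Ca}; see also \cite{BC}]\label{cast}
Let $\Sigma$ be a complete noncompact orientable surface with Gauss curvature $K_\Sigma$. If $-\Delta_\Sigma+aK_\Sigma\geq0$ for some $a>1/4$, then $\Sigma$ is conformally $\mathbb C$ or $\mathbb C\setminus\{0\}$. In particular it is parabolic.
\end{theorem}

\section{A divergence inequality}\label{secdiv}

In this section $H>1$, and we multiply the ambient metric by $H^2$. The mean curvature becomes $1$. With $\beps=1-H^{-2}$, equation \eqref{gauss} becomes
\begin{equation}\label{scaled}
\Ric=(n-1)\beps g+(n-2)\Ao-\Ao^2,\qquad \Div\Ao=0,
\end{equation}
and the potential in the stability inequality is $|\Ao|^2+n\beps$. Lemma \ref{green} is unaffected.

On $\{\varphi>t_0\}$ put
\[
v=\nabla\varphi,\qquad S=\nabla^2\varphi,\qquad x=|v|^2,\qquad \mathcal D X=G^{-1}\Div(GX)=\Div X-\la X,v\ra .
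\]
Since $G$ is harmonic, $\operatorname{tr}S=x$. Also $\nabla x=2Sv$. For any smooth function $b$ of one variable, the Bochner formula and $\Div\Ao=0$ give
\begin{equation}\label{three}
\begin{aligned}
\mathcal D(b(x)v)&=2b'(x)S(v,v),\\
\mathcal D(Sv)&=|S|^2+\Ric(v,v)+S(v,v),\\
\mathcal D(\Ao v)&=\la\Ao,S\ra-\Ao(v,v).
\end{aligned}
\end{equation}
Fix a constant $j>0$ and set
\[
p=\frac n{n-1}\in\Bigl[\frac54,\frac32\Bigr],\qquad \theta=\frac{j^2x}p,\qquad y=\sqrt{1+\theta},\qquad \Phi=\sqrt y .
\]

\begin{proposition}\label{divineq}
There is a smooth function $b$ on $[0,\infty)$ such that the vector field
\[
X=y^{-1}\bigl(j^2Sv+2j\Ao v\bigr)+b(x)v
\]
and the function
\[
P=\Phi^2(|\Ao|^2+n\beps)-\bigl|\nabla\Phi-\tfrac12\Phi v\bigr|^2+\mathcal DX
\]
satisfy $yP\geq q(x)$. Here
\[
q(x)=\kappa x^2-\Bigl(\frac14-2(n-1)j^2\beps\Bigr)x+n\beps,
\]
with
\[
\kappa=\frac{j^2}{4p}\Bigl(\frac{4p}{n-1}-1-\beta^2\Bigr),\qquad \beta=(n-2)j-2p .
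\]
\end{proposition}

\begin{proof}
Write $\equiv$ for equality up to a term $\lambda(x)S(v,v)$, with $\lambda$ smooth on $[0,\infty)$. By the first identity in \eqref{three}, the sum of all such terms can be cancelled by the choice of $b$.

Write $v=\sqrt x\,\nu$ with $|\nu|=1$, where $\nu$ is arbitrary if $x=0$. Put $z=\theta/(1+\theta)\in[0,1)$. We have
\[
\nabla(y^{-1})=-\frac{j^2}{p}\,y^{-3}Sv,\qquad \nabla\Phi=\frac{j^2}{2p}\,y^{-3/2}Sv .
\]
In particular $\Phi\la\nabla\Phi,v\ra\equiv0$. With $a=\Ao(\nu,\nu)$, equations \eqref{scaled} and \eqref{three} give
\begin{equation}\label{yP}
\begin{aligned}
yP\equiv{}&(1+\theta)\Bigl(|\Ao|^2+n\beps-\frac x4\Bigr)+2j\bigl(\la\Ao,S\ra-xa\bigr)\\
&+j^2\bigl(|S|^2+(n-1)\beps x+(n-2)xa-x|\Ao\nu|^2\bigr)\\
&-z\Bigl(1+\frac1{4p}\Bigr)j^2|S\nu|^2-2jz\la S\nu,\Ao\nu\ra .
\end{aligned}
\end{equation}

Let $A_1$ be the part of $\Ao\nu$ orthogonal to $\nu$, and let $A_2$ be the trace-free part of $\Ao|_{\nu^\perp}$. Let $s,S_1,S_2$ be the components of $jS$ that correspond to $a,A_1,A_2$. Since $\operatorname{tr}\Ao=0$, $\operatorname{tr}S=x$ and $xs=jS(v,v)\equiv0$,
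\begin{align*}
|\Ao|^2&=pa^2+2|A_1|^2+|A_2|^2,\\
j^2|S|^2&\equiv ps^2+\frac{j^2x^2}{n-1}+2|S_1|^2+|S_2|^2,\\
j\la\Ao,S\ra&=pas-\frac{jxa}{n-1}+2\la A_1,S_1\ra+\la A_2,S_2\ra .
\end{align*}
Substituting in \eqref{yP} and using $j^2x=p\theta$, we obtain
\begin{equation}\label{blocks}
yP\equiv Q_0+Q_1+Q_2+\frac{j^2x^2}{n-1}+(1+\theta)\Bigl(n\beps-\frac x4\Bigr)+(n-1)j^2\beps x,
\end{equation}
where
\begin{align*}
Q_2&=\theta|A_2|^2+|A_2+S_2|^2,\\
Q_1&=\frac{2-pz}{1-z}|A_1|^2+2(2-z)\la A_1,S_1\ra+\Bigl(2-z-\frac z{4p}\Bigr)|S_1|^2,\\
Q_0&=pa^2+2(p-z)as+\Bigl(p-z-\frac z{4p}\Bigr)s^2+j\beta xa .
\end{align*}

Clearly $Q_2\geq0$. Next, $p\leq\frac32$ and $1+\frac1{4p}\leq\frac65$, while
\[
\Bigl(2-\frac32z\Bigr)\Bigl(2-\frac65z\Bigr)-(1-z)(2-z)^2=z\Bigl(\Bigl(z-\frac85\Bigr)^2+\frac1{25}\Bigr)\geq0 .
\]
Hence $Q_1\geq0$. Finally, completing the square in $a$ gives
\[
Q_0\equiv\frac1p\Bigl(pa+(p-z)s+\frac{j\beta x}2\Bigr)^2+\frac zp\Bigl(p-\frac14-z\Bigr)s^2-\frac{j^2\beta^2}{4p}x^2 .
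\]
The first two terms are nonnegative, because $p\geq\frac54$ and $z<1$. The last one, added to the remaining terms of \eqref{blocks}, equals $q(x)$.
\end{proof}

\begin{lemma}\label{numbers}
Under the assumptions on $H$ in Theorem \ref{main}, one can choose $j$ so that $\inf_{x\geq0}q(x)>0$.
\end{lemma}

\begin{proof}
The assumptions say that $\beps\geq\frac1{1050},\frac1{160},\frac1{48}$ for $n=3,4,5$ respectively. For $x\geq0$ the value $q(x)$ increases with $\beps$, so it suffices to treat equality. Put $L=\frac14-2(n-1)j^2\beps$. We choose $j$ as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
n&j&\beta&\kappa&L&L^2&4n\kappa\beps\\ \hline
3&18/5&3/5&3.5424&0.2006\ldots&<0.0403&>0.0404\\
4&3/2&1/3&0.28125&0.165625&<0.0275&0.028125\\
5&9/10&1/5&0.03402&0.115&0.013225&0.014175
\end{array}
\]
In each case $\kappa>0$ and the discriminant $L^2-4n\kappa\beps$ is negative.
\end{proof}

\section{$\mu$-bubbles and the topology at infinity}\label{secmu}

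In this section $n=3$, $H\geq1$, and we return to the original scale. Let $V\to M$ be a connected Riemannian covering, possibly trivial, and let $\tilde K$ be the preimage of $K$. We lift $u$, $h$ and $\ell$ to $V$. For $c\in\{\frac34,\frac98\}$ put
\[
U=\log u,\qquad W=U-c\ell,\qquad \omega=e^W .
\]

\subsection{Existence and second variation}
Choose $r_0\in(0,\frac12)$ below the injectivity radius of $M$, so small that $\Delta d_x^2\leq8$ on $B_{r_0}(x)$ for all $x$. Here $d_x$ is the intrinsic distance to $x$. Fix $\Lambda>4/r_0+\sup|\nabla U|+2$. These constants serve for every $V$. Given a function $\mu$ on $V$, we call a point $x$ \emph{inner} if $\mu\geq\Lambda$ on $B_{r_0}(x)$, and \emph{outer} if $\mu\leq-\Lambda$ on $B_{r_0}(x)$.

\begin{lemma}\label{exist}
Let $\mu$ be smooth on $V$, with $\mu^+$ compactly supported. There is an open set $\Omega\subset V$ with smooth boundary that minimizes $\int_{\partial\Omega}\omega-\int_\Omega\mu\omega$ under compactly supported changes. It contains all inner points, and its closure contains no outer point.
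\end{lemma}

\begin{proof}
Among sets of locally finite perimeter, minimize
\[
E(\Omega)=\int_{\partial^*\Omega}\omega+\int_{V\setminus\Omega}\mu^+\omega+\int_\Omega\mu^-\omega\geq0 .
\]
Since $E(\emptyset)<\infty$, a minimizer exists by local compactness and lower semicontinuity. Under compactly supported changes, $E$ varies as the functional in the statement does. The boundary is smooth because $\dim V=3$.

Let $x$ be inner, $B=B_{r_0}(x)$ and $\xi=\nabla d_x^2/(2r_0)$. Then $|\xi|\leq1$, the field $\xi$ is the unit normal on $\partial B$, and $\Div(\omega\xi)<\Lambda\omega$ on $B$. The divergence theorem on $B\setminus\Omega$ gives
\[
0\le E(\Omega\cup B)-E(\Omega)\leq\int_{B\setminus\Omega}\bigl(\Div(\omega\xi)-\mu\omega\bigr).
\]
The integrand is negative, so $B\subset\Omega$. For outer points, apply the same argument to $V\setminus\Omega$.
\end{proof}

Let $\Sigma$ be a component of $\partial\Omega$ that is disjoint from $\tilde K$. Denote by $\nu$ its outward normal, by $A_\Sigma$ its second fundamental form, and by $H_\Sigma$ the \emph{trace} of $A_\Sigma$. The first variation gives $H_\Sigma=\mu-W_\nu$. The second variation gives, for $\phi\in C_c^\infty(\Sigma)$,
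\[
\int_\Sigma\omega|\nabla^\Sigma\phi|^2\geq\int_\Sigma\omega\bigl(\Ric(\nu,\nu)+|A_\Sigma|^2-\nabla^2W(\nu,\nu)+\mu_\nu\bigr)\phi^2 .
\]
Use $\nabla^2W(\nu,\nu)=\Delta W-\Delta_\Sigma W-H_\Sigma W_\nu$, put $\phi=\omega^{-1/2}\psi$, and integrate by parts. This yields
\begin{equation}\label{second}
\int_\Sigma\bigl|\nabla^\Sigma\psi+\tfrac12\psi\nabla^\Sigma W\bigr|^2\geq\int_\Sigma\mathcal V\psi^2,
\end{equation}
where
\[
\mathcal V=\Ric(\nu,\nu)+|A_\Sigma|^2+H_\Sigma W_\nu-\Delta W+\mu_\nu .
\]

Put $Y=\nabla U+\frac c3\nabla\ell$ and $\gamma=\frac{c(3-2c)}6>0$. Then $\nabla W=Y-\frac{4c}3\nabla\ell$, and
\begin{equation}\label{Y}
|\nabla U|^2+\tfrac c2|\nabla\ell|^2-\tfrac14|\nabla W|^2=\tfrac34|Y|^2+\gamma|\nabla\ell|^2 .
\end{equation}
This identity holds separately for the tangential and the normal components. Let
\begin{align*}
\mathcal T&=|\nabla^\Sigma U|^2+\tfrac c2|\nabla^\Sigma\ell|^2,\\
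\mathcal N&=\tfrac34\mu^2-\tfrac12\mu Y_\nu+\tfrac{2c}3\mu\ell_\nu+\tfrac34Y_\nu^2+\gamma\ell_\nu^2 .
\end{align*}

\begin{lemma}\label{two}
On $\Sigma$ we have
\begin{equation}\label{V1}
\mathcal V\geq-K_\Sigma+4\eps+h^{-2}+\mathcal T+\mathcal N+\mu_\nu .
\end{equation}
If $c=\frac98$, we also have
\begin{equation}\label{V2}
\mathcal V\geq\Delta_\Sigma\ell+\tfrac{11}{16}h^{-2}+\mathcal T+\tfrac3{64}\ell_\nu^2+\mu\ell_\nu+\mu_\nu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{jac} and \eqref{lap},
\begin{equation}\label{DW}
-\Delta W=|\Ao|^2+3\eps+|\nabla U|^2+\tfrac c2|\nabla\ell|^2+\tfrac{3c}2(\tau^2+h^{-2}-\eps).
\end{equation}
The scalar curvature of $M$ is $6\eps-|\Ao|^2$. So the Gauss equation for $\Sigma$ and $|A_\Sigma|^2\geq\frac12H_\Sigma^2$ give
\[
\Ric(\nu,\nu)+|A_\Sigma|^2\geq3\eps-\tfrac12|\Ao|^2-K_\Sigma+\tfrac34H_\Sigma^2 .
\]
By \eqref{Y}, $\frac34H_\Sigma^2+H_\Sigma W_\nu+U_\nu^2+\frac c2\ell_\nu^2=\mathcal N$. Since $1\le\frac{3c}2\leq2$, this proves \eqref{V1}.

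Now let $\alpha=\Ao(\nu,\nu)$. The trace of \eqref{hess} over $\Sigma$ is
\[
\Delta_\Sigma\ell+H_\Sigma\ell_\nu=\ell_\nu^2+\tau^2+h^{-2}-\eps+t\alpha .
\]
By \eqref{gauss} and $H=t+\tau$, it follows that
\[
\Ric(\nu,\nu)=\Delta_\Sigma\ell+H_\Sigma\ell_\nu-\ell_\nu^2+3\eps-\tau^2-h^{-2}+\tau\alpha-|\Ao\nu|^2 .
\]
Add \eqref{DW} with $c=\frac98$. The coefficient of $\eps$ is positive, and that of $h^{-2}$ is $\frac{11}{16}$. Since $\Ao$ is trace-free,
\[
|\Ao|^2-|\Ao\nu|^2+\tau\alpha+\tfrac{11}{16}\tau^2\geq\tfrac12\alpha^2+\tau\alpha+\tfrac12\tau^2\geq0 .
\]
Using $|A_\Sigma|^2\geq\frac12H_\Sigma^2$ again, the remaining normal terms, other than $\mu_\nu$, are at least
\[
\tfrac12H_\Sigma^2+H_\Sigma(W_\nu+\ell_\nu)+U_\nu^2-\tfrac7{16}\ell_\nu^2
=\tfrac12\mu^2+\mu\ell_\nu+\tfrac12\bigl(U_\nu+\tfrac18\ell_\nu\bigr)^2+\tfrac3{64}\ell_\nu^2 .
\]
This proves \eqref{V2}.
\end{proof}

\subsection{Shielding the unstable part}
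Consider on $V$ the metric
\[
\check g=d\ell\otimes d\ell+h^{-2}g .
\]
It is complete: along a path of finite $\check g$-length the function $\ell$ is bounded, so the $g$-length is finite too.

Let $Z\subset V$ be compact and let $\lambda>0$. Smoothing the distance function, choose a smooth $\Theta$ with $|\Theta-\operatorname{dist}_{\check g}(Z,\cdot)|\leq1$ and $|d\Theta|_{\check g}\leq2$. Put
\[
f_{Z,\lambda}=\lambda-\Theta/20 .
\]
This function $f$ tends to $-\infty$ at infinity. For every $g$-unit vector $\nu$ we have $|f_\nu|\leq\frac1{10}(|\ell_\nu|+h^{-1})$, and therefore
\begin{equation}\label{slow}
|f_\nu|/h\leq\tfrac1{32}\ell_\nu^2+\tfrac14h^{-2}.
\end{equation}

\begin{proposition}\label{shield}
Let $\mu=f_{Z,\lambda}/h$. Suppose that every point of $\tilde K$ is inner or outer. Then $V$ cannot contain both an inner point and an outer point.
\end{proposition}

\begin{proof}
Suppose it does, and apply Lemma \ref{exist} with $c=\frac98$. Then $\partial\Omega$ is nonempty and disjoint from $\tilde K$. Let $\Sigma$ be one of its components. It is complete and orientable.

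We have $\mu_\nu+\mu\ell_\nu=f_\nu/h$. Also $\gamma=\frac9{64}$, and
\[
\mathcal N-\mu\ell_\nu=\tfrac34\mu^2-\tfrac12\mu Y_\nu-\tfrac14\mu\ell_\nu+\tfrac34Y_\nu^2+\tfrac9{64}\ell_\nu^2\geq\tfrac5{64}\ell_\nu^2 .
\]
So Lemma \ref{two} and \eqref{slow} give, for every $\sigma\in[0,1]$,
\[
\mathcal V\geq\sigma\Delta_\Sigma\ell-(1-\sigma)K_\Sigma+\mathcal T+\tfrac14h^{-2}.
\]
Insert this in \eqref{second}, integrate the term $\Delta_\Sigma\ell$ by parts, and use \eqref{Y}. With all vectors projected to $\Sigma$, we find
\begin{align*}
\frac14\int_\Sigma h^{-2}\psi^2\leq\int_\Sigma{}&|\nabla\psi|^2+(1-\sigma)K_\Sigma\psi^2+\psi\bigl\la\nabla\psi,Y+(2\sigma-\tfrac32)\nabla\ell\bigr\ra\\
&-\bigl(\tfrac34|Y|^2+\tfrac9{64}|\nabla\ell|^2\bigr)\psi^2 .
\end{align*}
For $\sigma\in\{\frac12,1\}$ we have $|2\sigma-\frac32|=\frac12$. By Young's inequality, the last two terms then add up to at most $(\frac13+\frac49)|\nabla\psi|^2$. Hence
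\begin{equation}\label{final}
\frac14\int_\Sigma h^{-2}\psi^2\leq\frac{16}9\int_\Sigma|\nabla\psi|^2+(1-\sigma)\int_\Sigma K_\Sigma\psi^2,\qquad\sigma\in\{\tfrac12,1\}.
\end{equation}

The choice $\sigma=\frac12$ shows that $-\Delta_\Sigma+\frac9{32}K_\Sigma\geq0$. By Theorem \ref{cast}, $\Sigma$ is compact or parabolic. So there are compactly supported functions $\psi_i\to1$ with $\int_\Sigma|\nabla\psi_i|^2\to0$. The choice $\sigma=1$ now gives $\int_\Sigma h^{-2}=0$, a contradiction.
\end{proof}

\subsection{Closed $\mu$-bubbles}
The next lemma is a variant of the $\mu$-bubble theorem in \cite[Section 3]{Ho} that also covers $H=1$.

\begin{lemma}\label{neck}
Every compact subset of $M$ lies in the interior of a smooth compact domain $\Omega$ whose boundary components are spheres. If $H>1$, each of them satisfies
\begin{equation}\label{neckflux}
\int_\Sigma|U_\nu|\leq\frac{4\pi}{\sqrt{2\eps}} .
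\end{equation}
\end{lemma}

\begin{proof}
Take $V=M$ and $c=\frac34$. Let $Z$ be the closed $r_0$-neighborhood of the union of $K$ and the given set. Put $f=f_{Z,\lambda}$ with $\lambda=1+\Lambda\max_Zh$.

Choose a smooth proper function $\varrho\geq0$ with $|\nabla\varrho|\leq1$, and $t_1$ such that $f<0$ on $\{\varrho\geq t_1\}$. Let $\Psi$ be smooth and nondecreasing, with the following properties:
\begin{itemize}
\item $\Psi=0$ on $(-\infty,t_1]$ and $\Psi(t_1+1)>0$;
\item $\Psi'\leq\frac14\min_{\{\varrho\leq t_1+1\}}h^{-2}$ on $[t_1,t_1+1]$;
\item $\Psi'\leq\frac18\Psi^2$ on $[t_1+1,\infty)$, and $\Psi=\Lambda$ near infinity.
\end{itemize}
Such a function exists because positive solutions of $\Psi'=\frac18\Psi^2$ are unbounded. Put $\zeta=\Psi(\varrho)$ and $\mu=f/h-\zeta$. The points of $K$ and of the given set are inner, and all points outside a compact set are outer. So Lemma \ref{exist} gives a bounded domain $\Omega$ with boundary disjoint from $K$.

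Since $f<0$ wherever $\zeta>0$, we have $\zeta\leq|\mu|$ and $f/h=\vartheta\mu$ with $0\leq\vartheta\leq1$. By \eqref{slow},
\[
\mu_\nu\geq-\vartheta\mu\ell_\nu-\tfrac1{32}\ell_\nu^2-\tfrac18\mu^2-\tfrac12h^{-2}.
\]
Now $\gamma=\frac3{16}$, and
\begin{align*}
\mathcal N-\vartheta\mu\ell_\nu&\geq\tfrac34\mu^2-\tfrac12|\mu Y_\nu|-\tfrac12|\mu\ell_\nu|+\tfrac34Y_\nu^2+\tfrac3{16}\ell_\nu^2\\
&\geq\tfrac18\mu^2+\tfrac14Y_\nu^2+\tfrac1{16}\ell_\nu^2 .
\end{align*}
Also $U_\nu^2\leq2Y_\nu^2+\frac18\ell_\nu^2$, and $\mathcal T\geq\frac14|\nabla^\Sigma W|^2$ by \eqref{Y}. Taking $\psi=1$ in \eqref{second} and using \eqref{V1}, we get
\[
\int_\Sigma\bigl(4\eps+\tfrac12h^{-2}+\tfrac18U_\nu^2\bigr)\leq\int_\Sigma K_\Sigma
\]
for each boundary component $\Sigma$. By Gauss--Bonnet, $\Sigma$ is a sphere and the right side equals $4\pi$. The bound \eqref{neckflux} follows from $4\eps+\frac18U_\nu^2\geq\sqrt{2\eps}\,|U_\nu|$.
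\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is noncompact. We use the normalization and notation of Section \ref{secdiv}, with $j$ as in Lemma \ref{numbers}. On $\{\varphi> t_0\}$ the quantities $x$, $S$ and $\Ao$ are bounded. Hence Proposition \ref{divineq} gives constants $c_1,C>0$ such that
\begin{equation}\label{bounds}
P\geq c_1x,\qquad |\la X,v\ra|+\bigl|\Phi\la\nabla\Phi-\tfrac12\Phi v,v\ra\bigr|+\Phi^2x\leq Cx .
\end{equation}

For $T>0$, let $\eta$ equal $1$ on $[t_0+2,t_0+2+T]$, vanish outside $[t_0+1,t_0+3+T]$, and be linear on the two remaining intervals. The function $\psi=\eta(\varphi)G^{1/2}\Phi$ has compact support in $M\setminus K$, and
\[
|\nabla\psi|^2=G\,\bigl|\eta\,(\nabla\Phi-\tfrac12\Phi v)+\eta'\Phi v\bigr|^2 .
\]
Apply the stability inequality to $\psi$, and add the identity
\[
\int_M\eta^2G\,\mathcal DX=-2\int_M\eta\eta'G\la X,v\ra .
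\]
The result is
\[
\int_M\eta^2GP\leq\int_MG\Bigl(2\eta\eta'\Phi\la\nabla\Phi-\tfrac12\Phi v,v\ra+\eta'^2\Phi^2x-2\eta\eta'\la X,v\ra\Bigr).
\]
By \eqref{bounds} and \eqref{flux}, the left side is at least $c_0c_1T$, while the right side is at most $2Cc_0\int_{\mathbb R}|\eta'|=4Cc_0$. This is impossible for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $Z\subset M$ be a compact connected set containing the $r_0$-neighborhood of $K$, and put $\lambda=1+\Lambda\max_Zh$.

\emph{Properness.} Take $V=M$ and $\mu=f_{Z,\lambda}/h$. Every point of $K$ is inner. Suppose that $h$ is bounded along a divergent sequence $x_i$. Then $h$ is uniformly bounded on the balls $B_{r_0}(x_i)$, while $f_{Z,\lambda}\to-\infty$ on them. So $x_i$ is outer for large $i$, contradicting Proposition \ref{shield}.

\emph{The fundamental group.} Let $K_1$ be a smooth compact connected domain containing the $\check g$-neighborhood of $Z$ of radius $40\lambda+1$. We claim that $\pi_1(K_1)\to\pi_1(M)$ is onto.

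If not, let $V\to M$ be the nontrivial covering associated with the image. One component $K_1'$ of the preimage of $K_1$ projects homeomorphically, and there is at least one other component. Let $Z'\subset K_1'$ be the lift of $Z$, and put $\mu=f_{Z',\lambda}/h$. The points of $\tilde K\cap K_1'$ are inner. Let $x$ be any other point of $\tilde K$. The ball $B_{r_0}(x)$ projects into $Z$ and is disjoint from $K_1'$, so its $\check g$-distance from $Z'$ is at least $40\lambda+1$. On this ball $f_{Z',\lambda}\leq-\lambda\leq-\Lambda h$, so $x$ is outer. This contradicts Proposition \ref{shield}. The claim follows, and $\pi_1(M)$ is finitely generated.

\emph{The topological type.} By Lemma \ref{neck} there is an exhaustion $\Omega_1\subset\Omega_2\subset\cdots$ by compact domains bounded by spheres, with $K_1\subset\Omega_1$ and $\Omega_i\subset\operatorname{int}\Omega_{i+1}$. After passing to components and filling in bounded holes, we may assume that each $\Omega_i$ is connected and that all components of its complement are unbounded.

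Let $E_1,\dots,E_k$ be the components of $M\setminus\operatorname{int}\Omega_i$. By van Kampen's theorem,
\[
\pi_1(M)=\pi_1(\Omega_i)*\pi_1(E_1)*\cdots*\pi_1(E_k)*F,
\]
where $F$ is free of rank $b_0(\partial\Omega_i)-k$. The first factor surjects onto $\pi_1(M)$, so all the others are trivial. Thus each $E_l$ is simply connected and is bounded by a single sphere.

The piece $E_l\cap\Omega_{i+1}$ is compact, connected and bounded by spheres. Its fundamental group is a free factor of $\pi_1(E_l)$, hence trivial. By the Poincar\'e conjecture \cite{MT}, the piece is a closed ball with finitely many disjoint open balls removed. Let $\overline M$ be obtained from $\Omega_1$ by capping its boundary spheres with balls. Embed the pieces successively in $\overline M$, choosing the balls removed at step $i$ to have diameter less than $2^{-i}$. This identifies $M$ with $\overline M\setminus\mathcal C$, where $\mathcal C$ is the intersection of the nested unions of balls. The set $\mathcal C$ is compact, totally disconnected, and homeomorphic to the space of ends.

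\emph{No isolated end if $H>1$.} This step follows the finite volume argument of \cite{Ho}; compare also \cite{MW}. Suppose that some end is isolated. Then, for some $i$, a component $E$ of $M\setminus\operatorname{int}\Omega_i$ has exactly one end. For $m>i$ the domain $E\cap\Omega_m$ is therefore bounded by exactly two of the spheres from Lemma \ref{neck}. By \eqref{jac}, $-\Delta U\geq3\eps$ on $E$. The divergence theorem and \eqref{neckflux} give
\[
3\eps\,|E\cap\Omega_m|\leq\frac{8\pi}{\sqrt{2\eps}}\qquad\text{for all }m>i .
\]
So $E$ has finite volume. This is impossible, since $E$ is unbounded and unit balls have volume bounded below. Hence $\mathcal C$ has no isolated point, and it is a Cantor set.
\end{proof}

Corollary \ref{cor} follows from the two theorems, since a Cantor set is uncountable.

\section{A question in hyperbolic space}\label{last}

Let $H_*(n)$ be the supremum of the mean curvatures of complete noncompact CMC hypersurfaces with finite index in $\HH^{n+1}$. For $n=4$ an explicit lower bound comes from tubes, whose stability is studied in \cite[Section 7]{Wa}.

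Take the tube of radius $\rho$ around a totally geodesic $\HH^2\subset\HH^5$, with $\sinh^2\rho=8$. Its metric is $9g_{\HH^2}+8g_{\mathbb S^2}$, and its principal curvatures are $\tanh\rho$ and $\coth\rho$, each with multiplicity two. Hence
\[
H^2=\frac{289}{288},\qquad |A|^2-4=\frac28-\frac29=\frac1{36}.
\]
The bottom of the spectrum of the Laplacian is also $\frac1{36}$, so the tube is stable. It has one end and finite topology, so Corollary \ref{cor} has no analogue in $\HH^5$. Together with \cite{GMM} and Theorem \ref{main}, this gives
\[
0<H_*(3)^2-1\leq\frac1{1049},\qquad\qquad\frac1{288}\leq H_*(4)^2-1\leq\frac1{159}.
\]
The exact values remain open.

\vskip.1cm
\noindent\textit{Question.} Is $H_*(4)^2=\frac{289}{288}$? Is $H_*(3)$ attained by a hypersurface invariant under a Schottky group?

\begin{thebibliography}{CLMS}
\bibitem[BC]{BC} P. B\'erard and P. Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. 30 (2014), 1237--1264.
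\bibitem[Ca]{Ca} P. Castillon, \emph{An inverse spectral problem on surfaces}, Comment. Math. Helv. 81 (2006), 271--286.
\bibitem[Ch]{Ch} X. Cheng, \emph{On constant mean curvature hypersurfaces with finite index}, Arch. Math. 86 (2006), 365--374.
\bibitem[CL1]{CL} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\mathbb R^4$}, Acta Math. 233 (2024), 1--31.
\bibitem[CL2]{CLb} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.
\bibitem[CLMS]{CLMS} O. Chodosh, C. Li, P. Minter and D. Stryker, \emph{Stable minimal hypersurfaces in $\mathbb R^5$}, arXiv:2401.01492.
\bibitem[dS]{dS} A. da Silveira, \emph{Stability of complete noncompact surfaces with constant mean curvature}, Math. Ann. 277 (1987), 629--638.
\bibitem[De]{De} Q. Deng, \emph{Complete hypersurfaces with constant mean curvature and finite index in hyperbolic spaces}, Acta Math. Sci. Ser. B 31 (2011), 353--360.
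\bibitem[FC]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. 82 (1985), 121--132.
\bibitem[GMM]{GMM} F. Gaia, R. Mazzeo and I. Miranda, \emph{Stable constant mean curvature hypersurfaces in $\HH^n$}, arXiv:2609.34283.
\bibitem[Gr]{Gr} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.
\bibitem[Ho]{Ho} H. Hong, \emph{CMC hypersurface with finite index in hyperbolic space $\HH^4$}, arXiv:2404.10276.
\bibitem[HZ]{HZ} H. Hong and Y. Zhang, \emph{Stable Bernstein theorem in hyperbolic space $\HH^4$}, arXiv:2612.37477.
\bibitem[LUY]{LUY} M. Lesourd, R. Unger and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024), 257--293.
\bibitem[Ma]{Ma} L. Mazet, \emph{Stable minimal hypersurfaces in $\mathbb R^6$}, arXiv:2405.14676.
\bibitem[Mi]{Mi} I. Miranda, \emph{Finite index constant mean curvature hypersurfaces in low dimensions}, arXiv:2604.06141.
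\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, Amer. Math. Soc., 2007.
\bibitem[MW]{MW} O. Munteanu and J. Wang, \emph{Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.
\bibitem[Wa]{Wa} Z. Wang, \emph{Finite index constant mean curvature hypersurfaces in space forms of dimension at most seven}, arXiv:2609.19120.
\end{thebibliography}

\end{document}
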